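\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Cc}{\mathbb{C}}

\begin{document}
\title{Growth and shape of the spectra of large correlated random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using potential theory in two complex variables, we prove a monotonicity
law for the eigenvalue distributions of large complex Gaussian matrices
whose elements are correlated in an arbitrary nondegenerate way. It
implies that correlations between reciprocal connections, whatever their
signs, never reduce the radius or the logarithmic capacity of the
spectrum. We then show that this bound on the capacity is the only
obstruction. A compact set is a limit of spectra of such networks exactly
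when it contains the origin, is symmetric about both axes, and has
capacity at least the radius of the uncorrelated spectrum. The results
give the optimal trade-off between the stability of a network and the
frequency of its oscillations.
\end{abstract}

\maketitle

The eigenvalues of a random connectivity matrix decide whether a large
ecosystem has a stable equilibrium \cite{May} and when a recurrent neural
network becomes chaotic \cite{SCS,ASS}. If the connections are
independent and have comparable variances, the eigenvalues fill a disk
\cite{ASS,AEK,AK}. If all reciprocal pairs of connections have the same
variance and the same correlation, the disk becomes an ellipse
\cite{SCSS}.

However, in biological networks both variances and correlations depend on
the nodes involved. Kuczala and Sharpee \cite{KS} obtained
self-consistent equations for the density and its boundary in this case
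(see also \cite{GRA}), and found numerically that other shapes occur.
Erd\H{o}s, Kr\"uger and Renfrew proved that no eigenvalues lie beyond
this boundary \cite{EKR}. The boundary has been expanded around the
ellipse \cite{PGB} and computed for further block structures \cite{PAB}.
Rigorous limit laws are known for polynomials in GUE matrices
\cite{CKMYZ} and for uniform correlations with symmetric doubly
stochastic variances \cite{HS}. The closest structural results are
Zhong's description of how a single, uniform correlation parameter
transports the density \cite{Zhong}, and Han and Song's classification of
the radial laws of matrices with independent elements \cite{HS}. To our
knowledge, two questions have remained open. Is there a law that every
pattern of correlations obeys? And which spectra can correlations
produce?

Both questions bear on the network dynamics $\dot x=-x+Jx$, which is
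stable when all eigenvalues of the $N\times N$ matrix $J$ have real part
below one. In the ensemble of \cite{KS}, $J$ is a centered complex
Gaussian matrix whose only nonzero second moments are
\begin{equation}
\vev{|J_{ij}|^2}=\frac{g_{ij}^2}{N},\qquad
\vev{J_{ij}J_{ji}}=\frac{\tau_{ij}g_{ij}g_{ji}}{N}.
\label{eq:KS}
\end{equation}
The correlations $\tau_{ij}=\tau_{ji}$ are real and may have either sign.
We assume $0<g_-\le g_{ij}\le g_+$ and $|\tau_{ij}|\le\tau_0<1$, with
constants independent of $N$.

In this work we answer the second question for the ensemble
(\ref{eq:KS}), and the first for a much larger class. This class consists
of all Gaussian matrices with bounded $\|\vev J\|$ such that
\begin{equation}
\kappa\,\tr B^\dagger B\le
2N\operatorname{Var}\big(\re\tr B^\dagger J\big)
\le\kappa'\,\tr B^\dagger B
\label{eq:flat}
\end{equation}
for all complex matrices $B$, with fixed $\kappa,\kappa'>0$. Any element
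may be correlated with any other, and no decay or block structure is
required. The ensemble (\ref{eq:KS}) satisfies (\ref{eq:flat}) with
$\kappa=(1-\tau_0)g_-^2$ and $\kappa'=2g_+^2$.

The derivation has three steps. We first make the strength of the
correlations a complex variable and show that the logarithmic potential
of the eigenvalues is plurisubharmonic. From this we obtain the
monotonicity law (\ref{eq:mono}) and a bound on the capacity. We then
construct block-structured networks that approximate every shape allowed
by this bound. Finally, we apply the results to two stability problems.

We begin by switching the correlations on gradually. Let $J_1,J_2$ be
copies of $J-\vev J$, independent of each other and of $J$. Put
$J_\circ=(J_1+iJ_2)/\sqrt2$ and
\begin{equation}
J(\zeta)=\zeta J+\sqrt{1-|\zeta|^2}\,J_\circ,\qquad |\zeta|\le1.
\label{eq:family}
\end{equation}
The covariances between $J_{ij}$ and $J_{kl}^*$ do not depend on $\zeta$.
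The covariances $C_{ij,kl}$ between $J_{ij}$ and $J_{kl}$ are multiplied
by $\zeta^2$, and the mean by $\zeta$. For (\ref{eq:KS}), $J(\sqrt t)$ is
the network with the same gains and correlations $t\tau_{ij}$. Every
$J(\zeta)$ obeys (\ref{eq:flat}), and $J(e^{i\theta}\zeta)$ has the same
law as $e^{i\theta}J(\zeta)$.

With $Y=z-J(\zeta)$ and $D_\eta=\det(YY^\dagger+\eta^2)$, define
\begin{equation}
U_N=\frac1N\vev{\log|\det Y|},\qquad
V_N=\frac1{2N}\log\vev{D_\eta}.
\end{equation}
The mean eigenvalue density is $(2/\pi)\partial_z\partial_{\bar z}U_N$.
For all $\zeta$ and $z$ we have (see Appendix)
\begin{equation}
0\le V_N-U_N\le\frac{3\eta^{2/3}}{2\kappa^{1/3}}
+\frac{\kappa'}{8N\eta^2},
\label{eq:gap}
\end{equation}
which is $O(N^{-1/4})$ for $\eta=N^{-3/8}$.

The advantage of $V_N$ is that its dependence on $\zeta$ is explicit. Let
$P$ be a polynomial in the matrix elements, without complex conjugates.
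In the Wick expansion of $\vev{|P|^2}$, first sum the contractions inside
$P$ and those inside $P^*$. The remaining contractions join $P$ to $P^*$
and are those of $J_\circ$. Hence
\begin{equation}
\vev{|P(J(\zeta))|^2}
=\big\langle\big|(e^{\zeta^2\mathcal L}P)(\zeta\vev J+J_\circ)\big|^2
\big\rangle,
\label{eq:wick}
\end{equation}
where $\mathcal L=\frac12\sum C_{ij,kl}\partial_{ij}\partial_{kl}$. This
is a form of the Segal--Bargmann isometry \cite{DHK}. For a uniform
correlation it has been applied to characteristic polynomials in
\cite{HH,Assiotis}, and second moments of determinants are also the basis
of \cite{HS}.

By the Cauchy--Binet formula,
\begin{equation}
D_\eta=\sum_{|I|=|I'|}\eta^{2(N-|I|)}\,|\det Y_{I,I'}|^2,
\end{equation}
where the sum runs over all minors of $Y$. Apply (\ref{eq:wick}) to each
minor and expand the result in orthonormal polynomials of $J_\circ$. This
writes $\vev{D_\eta}$ as a finite sum $\sum_k|P_k(\zeta,z)|^2$ with
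holomorphic polynomials $P_k$. The logarithm of such a sum is
plurisubharmonic, meaning that its complex Hessian in $(\zeta,z)$ is
positive semidefinite.

Every sequence of sizes $N$ has a subsequence along which $U_N$ converges
locally uniformly (see Appendix). The limit is
\begin{equation}
U(\zeta,z)=\int\log|z-w|\,d\mu^\zeta(w),
\label{eq:pot}
\end{equation}
where $\mu^\zeta$ is the limit in probability of the eigenvalue
distribution of $J(\zeta)$. These measures are supported in a fixed disk
and depend continuously on $\zeta$. Our statements hold for every such
limit. By (\ref{eq:gap}), $U$ is also the limit of $V_N$, so it is
plurisubharmonic.

\paragraph{Monotonicity law}
For a smooth plurisubharmonic function $\psi$ on $\Cc^2$, consider
$\Psi(\zeta)=\int\psi(\zeta,z)\,d\mu^\zeta(z)$. We claim that $\Psi$ is
subharmonic. This is a known property of slices of positive currents
\cite{DS}, and the proof is short. By convolution we may assume that $U$
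is smooth. Outside a fixed disk $U_{z\bar z}=0$, and positivity of the
Hessian forces $U_{z\bar\zeta}=0$. There $U_{\zeta\bar\zeta}$ is
nonnegative, harmonic in $z$, and zero at infinity by (\ref{eq:pot}), so
it vanishes too. We can therefore integrate by parts in $z$:
\begin{multline}
\Psi_{\zeta\bar\zeta}=\frac2\pi\int\big[
\psi_{\zeta\bar\zeta}U_{z\bar z}+\psi_{z\bar z}U_{\zeta\bar\zeta}\\
-2\re(\psi_{\zeta\bar z}U_{z\bar\zeta})\big]\,d^2z.
\end{multline}
The integrand is nonnegative, because
$|\psi_{\zeta\bar z}|^2\le\psi_{\zeta\bar\zeta}\psi_{z\bar z}$ and
$|U_{z\bar\zeta}|^2\le U_{\zeta\bar\zeta}U_{z\bar z}$. This proves the
claim.

If $\psi$ is unchanged by a common rotation of $\zeta$ and $z$, then
$\Psi$ depends only on $|\zeta|$. By the maximum principle and
continuity, it is nondecreasing on $0\le|\zeta|\le1$. Smoothness can now
be dropped, since convolutions of $\psi$ with radial kernels decrease to
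$\psi$. Write $\mu_t$ for $\mu^\zeta$ at $\zeta=\sqrt t$, and $\Sigma_t$
for its support. The choice $\psi=\phi(\sum_k\log|z-\zeta u_k|)$ gives our
first result.

\emph{Under condition (\ref{eq:flat}), for all $u_1,\dots,u_n\in\Cc$ and
every nondecreasing convex function $\phi$,}
\begin{equation}
\int\phi\Big(\sum_{k=1}^n\log|z-\sqrt t\,u_k|\Big)\,d\mu_t(z)
\label{eq:mono}
\end{equation}
\emph{is a nondecreasing function of $t\in[0,1]$.}

In particular, all moments $\int|z|^q d\mu_t$ with $q>0$ are
nondecreasing. Taking $\phi(s)=e^{qs}$ and letting $q\to\infty$, we see
that
\begin{equation}
\max_{z\in\Sigma_t}\prod_k|z-\sqrt t\,u_k|
\label{eq:max}
\end{equation}
is nondecreasing as well. With $u_k=0$ this is a statement about the
radius of the spectrum. The logarithmic capacity of a compact set $K$ is
$\capa K=\lim_n\min_p\max_K|p|^{1/n}$, where $p$ runs over monic
polynomials of degree $n$ \cite{Ransford}. Minimizing (\ref{eq:max}) over
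the $u_k$ therefore gives
\begin{equation}
\capa\Sigma_s\le\capa\Sigma_t\qquad(s\le t).
\label{eq:capmono}
\end{equation}
This resembles Yamaguchi's theorem for analytic families of operators
\cite{Aupetit}, although the family (\ref{eq:family}) is not analytic.

We can also locate $\Sigma_t$. Let $\Gc$ be the Green's function, with
pole at infinity, of the unbounded component of $\Cc\setminus\Sigma_1$,
and set $\Gc=0$ elsewhere. On that component the Fekete polynomials $p_n$
of $\Sigma_1$ satisfy
$n^{-1}\log(|p_n|/\max_{\Sigma_1}|p_n|)\to\Gc$ \cite{Ransford}. Using
their zeros in (\ref{eq:max}) gives, for $0<t<1$,
\begin{equation}
\Sigma_t\subset\sqrt t\,\big\{w:\ \Gc(w)\le\tfrac12\log(1/t)\big\}.
\label{eq:nest}
\end{equation}

As a check, take $g_{ij}=1$ and $\tau_{ij}=\tau$. The boundary of
$\Sigma_t$ is then the ellipse $\{w+t\tau/w:|w|=1\}$ \cite{SCSS}. It has
capacity one for every $t$, and both (\ref{eq:capmono}) and
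(\ref{eq:nest}) hold with equality.

\paragraph{Reciprocal correlations}
We now return to the ensemble (\ref{eq:KS}). Let $\lambda_1$ denote the
Perron eigenvalue, and suppose that $\lambda_1(g_{ij}^2/N)\to R^2$. At
$t=0$ the elements are independent. The density is then bounded below on
the disk of radius $R$ and vanishes outside it \cite{AEK,AK}. This disk
has capacity $R$, so (\ref{eq:capmono}) yields
\begin{equation}
\capa\Sigma_1\ge R
\label{eq:cap}
\end{equation}
for every pattern of gains and correlations.

The growth is a pure spreading. Planar diagrams for
$\tr(JJ^\dagger)^k$ only join a factor $J$ to a factor $J^\dagger$, so the
limiting singular values of $J(\sqrt t)$ do not depend on $t$. By
(\ref{eq:wegner}), neither does $\int\log|z|\,d\mu_t$. Hence
$\int\phi(\log|z|)\,d\mu_t$ is nondecreasing for \emph{every} convex
$\phi$. Correlations disperse the moduli of the eigenvalues while their
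geometric mean stays fixed.

\paragraph{Block-structured networks}
Let the nodes form $M$ populations of integer sizes $f_mN$, with gains
$g_{mn}$ and correlations $\tau_{mn}$. Define
\begin{equation}
S_{mn}=g_{mn}^2f_n,\qquad T_{mn}=\tau_{mn}g_{mn}g_{nm}f_n,
\label{eq:ST}
\end{equation}
so that $R^2=\lambda_1(S)$. Let $\Omega$ be the set of $z$ for which some
$c\in\Cc^M$ satisfies
\begin{equation}
c_m=\frac1{z-(Tc)_m},\qquad \lambda_1(|c|^2S)<1,
\label{eq:ext}
\end{equation}
where $|c|^2S$ has elements $|c_m|^2S_{mn}$. Replacing the inequality by
an equality gives the boundary equation of \cite{KS}.

We use the following facts from Proposition 2.4 and Theorem 2.5 of
\cite{EKR}. The complement of $\Omega$ is compact and contains $0$. On
$\Omega$ the solution $c$ is unique and holomorphic, and $zc_m\to1$ at
infinity. With probability tending to one, a given compact subset of
$\Omega$ contains no eigenvalue. In the Appendix we check the converse,
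so that
\begin{equation}
\Sigma_1=\Cc\setminus\Omega.
\label{eq:support}
\end{equation}
The set of eigenvalues thus converges to $\Sigma_1$ in Hausdorff
distance, in probability.

\emph{For a block-structured network, equality holds in (\ref{eq:cap}) if
and only if all rows of $T$ have the same sum $b$.} The outer boundary is
then the ellipse with semi-axes $R\pm b/R$, however heterogeneous the
gains are (see Appendix).

\paragraph{Attainable shapes}
Our second main result is a converse to (\ref{eq:cap}).

\emph{Fix $R>0$. A compact set $K\subset\Cc$ is a Hausdorff limit of
spectra $\Sigma_1$ of block-structured networks with $\lambda_1(S)=R^2$
if and only if}
\begin{equation}
0\in K,\qquad K=-K=K^*,\qquad\capa K\ge R,
\label{eq:class}
\end{equation}
\emph{where $K^*$ is the complex conjugate set. The networks can be
chosen with $\max|\tau_{mn}|$ arbitrarily small.}

The set $K$ may have corners, holes, and any number of components. The
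conditions are necessary because each $\Sigma_1$ satisfies them. Indeed,
(\ref{eq:ext}) is invariant under $(z,c)\to(-z,-c)$ and under
conjugation. The conditions pass to Hausdorff limits, since the
capacities of shrinking neighborhoods of $K$ converge to $\capa K$
\cite{Ransford}.

For sufficiency, note that any positive matrix $S$ and real matrix $T$
arise from (\ref{eq:ST}), provided that
\begin{equation}
f_mT_{mn}=f_nT_{nm},\qquad
\tau_{mn}^2=\frac{T_{mn}T_{nm}}{S_{mn}S_{nm}}<1.
\label{eq:admissible}
\end{equation}
If population $n$ is much larger than population $m$, then $T_{nm}$ is
much smaller than $T_{mn}$. So $T$ can be nearly triangular, although
$\tau$ is symmetric. For a triangular matrix $T^0$ with zero diagonal,
(\ref{eq:ext}) is solved by substitution.

Take a module of eight populations in which the only nonzero elements are
\begin{equation}
T^0_{15}=\beta,\quad T^0_{16}=\gamma,\quad T^0_{67}=T^0_{28}=\delta>0.
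\label{eq:module}
\end{equation}
Then $c_3=c_4=c_5=c_7=c_8=1/z$, $c_2=c_6=z/(z^2-\delta)$, and
\begin{equation}
c_1=\frac{z(z^2-\delta)}{z^4-(\beta+\gamma+\delta)z^2+\beta\delta}.
\end{equation}
Given $v\in\Cc$, choose $\beta=|v|^4/\delta$ and
$\gamma=2\re(v^2)-\beta-\delta$. This gives
\begin{equation}
c_1c_2c_3c_4=\frac1{(z^2-v^2)(z^2-\bar v^2)}.
\end{equation}
Now take $\ell$ modules, with parameters $v_1,\dots,v_\ell$. Arrange
populations $1$ to $4$ of all modules in one directed cycle. Let $S^0$
equal $R^2$ on the edges of this cycle and zero elsewhere. (Cycles of
layers also appear in the radial construction of \cite{HS}.) The Perron
eigenvalue of a cycle is the geometric mean of its weights, so
$\lambda_1(S^0)=R^2$ and
\begin{align}
\lambda_1(|c|^2S^0)&=R^2\,|p(z)|^{-1/(2\ell)},
\label{eq:lem}\\
p(z)&=\prod_{k=1}^\ell(z^2-v_k^2)(z^2-\bar v_k^2).
\label{eq:p}
\end{align}
The boundary equation has become the lemniscate $|p|=R^{4\ell}$, with
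zeros that we are free to choose. In the Appendix we choose them as in
Hilbert's lemniscate theorem and perturb $(S^0,T^0)$ to an admissible
network, which completes the proof.

As a first application, we ask how far correlations can stabilize a
network. Let $\alpha$ and $\omega$ be the largest real and imaginary
parts on $\Sigma_1$. They set the stability threshold and the highest
oscillation frequency. The elliptic law gives $\alpha+\omega=2R$. In
general, $\Sigma_1$ lies in the rectangle with half-sides $\alpha$ and
$\omega$, which must therefore have capacity at least $R$. The rectangles
of capacity $R$ are the images of the unit circle under the exterior
Schwarz--Christoffel maps with derivative
$R(1-2w^{-2}\cos2\theta+w^{-4})^{1/2}$, $0\le\theta\le\pi/2$. Their
half-sides are
\begin{equation}
\begin{split}
\alpha_\theta&=2R\int_\theta^{\pi/2}
\sqrt{\sin^2\varphi-\sin^2\theta}\,d\varphi,\\
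\omega_\theta&=2R\int_0^\theta
\sqrt{\sin^2\theta-\sin^2\varphi}\,d\varphi.
\end{split}
\end{equation}
No network (\ref{eq:KS}) has both $\alpha<\alpha_\theta$ and
$\omega<\omega_\theta$. Every pair $(\alpha_\theta,\omega_\theta)$ is
approached, because the rectangle satisfies (\ref{eq:class}). At
$\theta=\pi/4$ we find
\begin{equation}
\inf\,\max(\alpha,\omega)=\frac{2\pi^{3/2}}{\Gamma(1/4)^2}\,R
\approx0.847R.
\end{equation}
Reversing the sign of every $\tau_{ij}$ amounts to $J\to iJ$ and
exchanges $\alpha$ and $\omega$. A pattern of correlations and its
opposite can thus both lower the rightmost eigenvalue, but they cannot
both lower it by more than $15.3\%$.

Our second application needs no block structure. Let the gains be
symmetric, as in a network with distance-dependent connectivity, and let
$\tau_{ij}=\tau>0$. Let $H$ be the Hermitian Gaussian matrix with the
same gains, and suppose that $\|H\|\to E$. For $\tau<\tau'<1$, the network
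with correlation $\tau'$ is $\sqrt{\tau'}H+\sqrt{1-\tau'}J_\circ$. Since
$H$ is normal, the eigenvalues of this matrix lie within
$O(\sqrt{1-\tau'})$ of $[-E,E]$, and so inside a thin ellipse with foci
$\pm E$. The inclusion (\ref{eq:nest}) remains valid when $\Sigma_1$ is
replaced by this larger set. Put $t=\tau/\tau'$ and let $\tau'\to1$. The
spectrum at correlation $\tau$ then lies in the ellipse with semi-axes
$E(1\pm\tau)/2$. Negative $\tau$ follows from $J\to iJ$. In particular,
\begin{equation}
\alpha\le\tfrac12E(1+\tau),
\end{equation}
with equality for constant gains.

Several extensions remain open here. We have not treated real or
non-Gaussian elements, vanishing gains, or $|\tau_{ij}|=1$. The
classification concerns supports and does not say which densities occur.
Its construction uses very unequal populations and gains, and the
fraction of eigenvalues that trace out $K$, while positive, can be small.

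In conclusion, we have found a monotonicity law that holds for arbitrary
nondegenerate Gaussian correlations, and we have determined, up to
closure, all the spectra allowed by the boundary equation of \cite{KS}.
Plasticity that correlates reciprocal connections at fixed variances can
reshape the spectrum almost at will, but it cannot reduce its capacity. A
large gain in stability therefore always comes with faster oscillations.

\appendix
\section{Appendix}

\paragraph{Comparison of the two potentials}
Here we prove (\ref{eq:gap}), using the regularizing effect of Gaussian
noise in the manner of \cite{Sniady}. Put
$W_N=\vev{\log D_\eta}/(2N)$, $Q=(YY^\dagger+\eta^2)^{-1}$ and
$\sigma=\eta\tr Q/N$. Then $\partial_\eta W_N=\vev\sigma$.

By (\ref{eq:flat}) we may write $Y=Y'+\sqrt\kappa X$. Here $X$ is
independent of $Y'$ and has independent circular Gaussian elements of
variance $1/N$. We have
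\begin{equation}
\frac{\partial(Y^\dagger Q)_{ji}}{\partial Y_{ij}^*}
=\eta^2Q_{ii}\,[(Y^\dagger Y+\eta^2)^{-1}]_{jj}.
\end{equation}
Gaussian integration by parts, followed by the Cauchy--Schwarz
inequality and $QYY^\dagger Q\le Q$, gives
\begin{equation}
\sqrt\kappa\,\vev{\sigma^2}=\frac1N\vev{\tr XY^\dagger Q}
\le\big(\vev\sigma/\eta\big)^{1/2}.
\end{equation}
Thus $\vev\sigma\le(\kappa\eta)^{-1/3}$, and integrating over $\eta$
yields
\begin{equation}
0\le W_N-U_N\le\tfrac32\kappa^{-1/3}\eta^{2/3}.
\label{eq:wegner}
\end{equation}

Next, $d\log D_\eta=2\re\tr(Y^\dagger Q\,dY)$ and
$\|Y^\dagger Q\|\le1/(2\eta)$. So $\log D_\eta$ has Lipschitz constant
$\sqrt N/\eta$ in the Frobenius norm. The real covariance of $Y$ is at
most $\kappa'/(2N)$. By Gaussian concentration, $\log D_\eta$ is
sub-Gaussian with variance parameter $\kappa'/(2\eta^2)$. Together with
Jensen's inequality this gives
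$0\le V_N-W_N\le\kappa'/(8N\eta^2)$, and (\ref{eq:gap}) follows.

The Lipschitz bound and (\ref{eq:family}) also show that $W_N$ changes by
$O(\eta^{-1}[|z-z'|+|\zeta-\zeta'|^{1/2}])$ between two points, uniformly
in $N$. By (\ref{eq:wegner}) the $U_N$ are equicontinuous and locally
bounded, so the Arzel\`a--Ascoli theorem gives a subsequential limit $U$.
By (\ref{eq:wegner}) and concentration, $N^{-1}\log|\det Y|\to U$ in
mean, uniformly for bounded $z$. Taking the Laplacian in $z$ gives
convergence of the eigenvalue distributions in probability.

Finally, adding a suitable independent centered Gaussian matrix to
$J(\zeta)-\zeta\vev J$ produces a copy of $\sqrt{\kappa'}X$. Jensen's
inequality and concentration then bound $\|J(\zeta)\|$ by a constant, with
Gaussian tails. The limits are therefore supported in a fixed disk, and
(\ref{eq:pot}) holds.

\paragraph{Support of the distribution}
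We now prove (\ref{eq:support}). Statements of this type for other
ensembles appear in \cite{AK2,CKMYZ}. By \cite{EKR} it is enough to show
that every $z\notin\Sigma_1$ belongs to $\Omega$.

A block-structured $J$ converges in $*$-moments, and by (\ref{eq:wegner})
$\mu_1$ is the Brown measure of the limit. At $\eta>0$ the limiting
resolvent obeys the Dyson equation \cite{Shl,EKR}, which is the system of
\cite{KS}:
\begin{equation}
(a_m,d_m,c_m)=\frac{(\hat a_m,\hat d_m,\hat c_m)}
{\hat a_m\hat d_m+|\hat c_m|^2}.
\label{eq:dyson}
\end{equation}
Here $\hat a_m=\eta+\sum_nf_ng_{nm}^2a_n$, $\hat d=\eta+Sd$ and
$\hat c=\bar z-T\bar c$. The $a_m$ and $d_m$ are positive, and
$\sum_mf_ma_m=\sum_mf_md_m=\sigma_\infty$, the limit of $\vev\sigma$.

As above, the limit of $J$ is the sum of a bounded operator and a free
circular element of variance $\kappa$. For such a sum, Zhong
\cite{Zhong} proves that the subordination function
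$\eta+\kappa\sigma_\infty$ tends to zero with $\eta$, except on an open
set where the Brown measure has strictly positive density. Hence
$a_m,d_m\to0$ for $z\notin\Sigma_1$.

Equation (\ref{eq:dyson}) implies $d_m\ge|c_m|^2(Sd)_m$. Therefore
$\lambda_1(|c|^2S)\le1$ and $|c_m|^2\le1/S_{mm}$. It also implies
$c_m[z-(Tc)_m]=1-a_m\hat d_m$. So any limit point of $c$ as $\eta\to0$
solves (\ref{eq:ext}) with the weak inequality $\lambda_1\le1$. It
remains to make the inequality strict.

Two such solutions $c,\tilde c$ satisfy
$c-\tilde c=\operatorname{diag}(c\tilde c)\,T(c-\tilde c)$. After a
diagonal similarity, the elements of this matrix are bounded in modulus
by
\begin{equation}
\tau_0\,\big(|c_m|^2S_{mn}\big)^{1/2}\big(|\tilde c_n|^2S_{nm}\big)^{1/2}.
\label{eq:kingman}
\end{equation}
The Perron eigenvalue of an elementwise geometric mean is at most the
geometric mean of the Perron eigenvalues \cite{Kingman}. The spectral
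radius is thus at most $\tau_0<1$, and the solution is unique. Being
bounded, it is continuous on $\Cc\setminus\Sigma_1$. The same estimate
with $\tilde c=c$ shows that the Jacobian is invertible, so $c$ is
holomorphic there.

Put $\Lambda(s)=\log\lambda_1(e^{s_m}S_{mn})$ for $s\in\mathbb R^M$, and
$h(z)=\Lambda(\log|c(z)|^2)\le0$. The Hessian $\Lambda_{mn}$ is the
asymptotic covariance of the occupation numbers of a Markov chain whose
transition probabilities are all positive. It is therefore positive
semidefinite, with only constant vectors in its kernel. With
$\xi_m=c_m'/c_m$,
\begin{equation}
h_{z\bar z}=\sum_{m,n}\Lambda_{mn}\,\xi_m\bar\xi_n\ge0,
\label{eq:hess}
\end{equation}
and equality holds only if all the $\xi_m$ coincide. Suppose that $h=0$
at some point outside $\Sigma_1$. By the maximum principle $h$ vanishes
nearby, so the $\xi_m$ coincide there. Their common value is $h_z=0$,
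because $\sum_m\partial_m\Lambda=1$. Then $c$ is locally constant, which
contradicts $z=1/c_m+(Tc)_m$. Hence $h<0$ and $z\in\Omega$.

\paragraph{Equality in the capacity bound}
Suppose that $\capa\Sigma_1=R$. On the unbounded component of $\Omega$,
the function $h+2\Gc$ is subharmonic and bounded above. Its upper limit
on the boundary is at most zero outside a polar set. At infinity it tends
to $2\log(R/\capa\Sigma_1)=0$. By the extended maximum principle
\cite{Ransford} it vanishes identically, so $h$ is harmonic. By
(\ref{eq:hess}) the $\xi_m$ coincide. Since $zc_m\to1$, so do the $c_m$.
Then (\ref{eq:ext}) shows that the row sums of $T$ are equal.

Conversely, let all row sums equal $b$. Then $b$ is an eigenvalue of $T$,
and the bound (\ref{eq:kingman}) with $c_m=\tilde c_m=1/R$ gives
$|b|\le\tau_0R^2$. Constant vectors solve (\ref{eq:ext}) with
$z=1/c+bc$ and $\lambda_1=|c|^2R^2$. The values $0<|c|<1/R$ cover the
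exterior of the ellipse with semi-axes $R\pm b/R$, which thus lies in
$\Omega$. On the ellipse $\lambda_1=1$, so by uniqueness the ellipse lies
in $\Sigma_1$. Its capacity is $R$.

\paragraph{Construction of a network with prescribed spectrum}
Let $K$ satisfy (\ref{eq:class}), fix $r>0$, and write $K_r$ for the
closed $r$-neighborhood of $K$. The set $K_{3r}$ contains a dilation of
$K$ by a factor larger than one, so $\capa K_{3r}>R$. Its equilibrium
measure $\nu$ is symmetric about both axes and is supported on
$\partial K_{3r}$. By Frostman's theorem \cite{Ransford}, for every $z$,
\begin{equation}
\int\log|z-w|\,d\nu(w)\ge\log\capa K_{3r}>\log R.
\label{eq:frostman}
\end{equation}

Choose $v_1,\dots,v_j\in K$ such that every point of $K$ is within $r$ of
one of them. Around each of these points draw a circle of radius less
than $r$ that passes through neither $0$ nor any of the points
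$\pm v_k,\pm\bar v_k$. Let $F$ be the union of these circles with the set
$\{z:\operatorname{dist}(z,K)\ge4r\}$. Choose the remaining points
$v_{j+1},\dots,v_\ell$ on $\partial K_{3r}$, so that their empirical
distribution tends to $\nu$ as $\ell\to\infty$.

The zeros of the polynomial (\ref{eq:p}) then stay in a fixed compact set
disjoint from $F$. So $(4\ell)^{-1}\log|p|$ converges to the left side of
(\ref{eq:frostman}), uniformly on $F$. Fix $\ell$ so large that the right
side of (\ref{eq:lem}) is at most some constant below one on $F$. Fix
$\delta>0$ so small that $\pm\sqrt\delta\notin F$. The explicit solution
of the main text, which we call $c^0$, has no zeros or poles on $F$.

In each module assign depth $0$ to populations $1$ to $4$, depth $1$ to
populations $5,6,8$, and depth $2$ to population $7$. For small rational
$\epsilon>0$ set
\begin{equation}
\begin{split}
f_m&\propto\epsilon^{-3\,\mathrm{depth}(m)},\\
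T_{mn}&=T^0_{mn}+\epsilon^3T^0_{nm},\\
S_{mn}&=\chi\,(S^0_{mn}+\epsilon).
\end{split}
\end{equation}
The factor $\chi$ is fixed by $\lambda_1(S)=R^2$ and tends to one as
$\epsilon\to0$. Each element in (\ref{eq:module}) leads from one depth to
the next, so the first condition in (\ref{eq:admissible}) holds. The
second holds with $\tau_{mn}^2=O(\epsilon)$. This is therefore a
block-structured network with positive gains and small correlations.

In the variables $y_m=zc_m$, the equation in (\ref{eq:ext}) reads
$y_m[1-z^{-2}(Ty)_m]=1$, which is regular at $z=\infty$. At $\epsilon=0$
its Jacobian is triangular, with nonzero diagonal elements $1/(zc_m^0)$.
The set $F\cup\{\infty\}$ is compact. For small $\epsilon$ the implicit
function theorem therefore gives a solution with $c_m/c_m^0$ uniformly
close to one on $F$. By continuity of the Perron eigenvalue,
$\lambda_1(|c|^2S)<1$ on $F$. Thus $F\subset\Omega$ and
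$\Sigma_1\subset K_{4r}$.

On each of the $j$ circles, the product of the $c_m$ over the directed
cycle equals $[1+o(1)]/p$. Each circle encloses a zero of $p$, so this
product has negative winding number. If the enclosed disk lay in
$\Omega$, the product would be holomorphic there, and its winding number
could not be negative. By (\ref{eq:support}), each disk therefore meets
$\Sigma_1$, and every point of $K$ is within $2r$ of $\Sigma_1$. The
Hausdorff distance between $\Sigma_1$ and $K$ is at most $4r$. Since $r$
is arbitrary, the conditions (\ref{eq:class}) are sufficient.

\end{document}
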